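\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\vk{\varkappa}
\newcommand\om{\omega}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Y{\mathbb Y}
\newcommand\m{\mathfrak m}
\newcommand\OO{\mathcal O}
\newcommand\LL{\mathcal L}
\newcommand\MM{\mathcal M}
\newcommand\emp{\varnothing}
\newcommand\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cauchy-type identities: a classification]{Cauchy-type identities with Macdonald's kernel:\\ a classification}
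\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Macdonald polynomials are sums over tableaux and satisfy a Cauchy identity. Olshanski showed that both properties persist for the interpolation Macdonald polynomials and their duals, and he asked which symmetric functions can occur in such identities. We find all formal deformations of the Macdonald polynomials with these two properties. If $qt(q-t)\ne0$, then, apart from a transposition of two interpolation nodes, they form four explicit two-parameter families of pairs of rational functions. Olshanski's pair is a degenerate member. The result fails on each of the lines $q=0$, $t=0$, $q=t$. As a corollary, no ``spin Macdonald'' family with these properties specializes to the spin Hall--Littlewood functions or to the spin $q$-Whittaker polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

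\subsection{Preface}
The Macdonald polynomials $P_\la(x_1,\dots,x_N;q,t)$ can be written as sums over semistandard tableaux, and they satisfy the identity
\begin{equation}\label{mac}
\sum_\la b_\la P_\la(x)P_\la(y)=\prod_{i,j}\Pi(x_i,y_j),
\end{equation}
see \cite[ch.~VI]{M}. Here $b_\la=b_\la(q,t)$ are Macdonald's constants and
$$
\Pi(x,y):=\frac{(txy;q)_\infty}{(xy;q)_\infty}=\exp\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,\frac{(xy)^r}r.
$$

Several inhomogeneous deformations keep both properties. For $q=t$ there are the multiparameter Schur functions and their duals (Molev \cite{Mol}). For $q=0$ there are the spin Hall--Littlewood functions (Borodin \cite{B}). For $t=0$ there are the spin $q$-Whittaker polynomials (Borodin--Wheeler \cite{BW}, Korotkikh \cite{K}). For general $(q,t)$, Olshanski \cite[Theorem 5.1]{Ols} proved that the functions dual to the interpolation Macdonald polynomials are rational and are given by a tableau formula.

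In \cite[\S1.3]{Ols} he asked what other functions can appear in Cauchy identities with two parameters $(q,t)$, and whether the known examples belong to one theory. Borodin and Wheeler \cite{BW} raised the related problem of finding ``spin Macdonald'' functions that unify the two spin families. We settle both problems for deformations that have tableau formulas and the kernel $\Pi$.

\subsection{The results}
Throughout, $q$ and $t$ are complex numbers such that
\begin{equation}\label{range}
qt(q-t)\ne0,\qquad q^it^j\ne1\quad(i,j\ge0,\ i+j>0).
\end{equation}
The second condition is the usual one ensuring that $P_\la$ and $b_\la^{\pm1}$ are defined. It holds if $|q|,|t|<1$.

The deformation parameters live in a complete Noetherian local $\C$-algebra $R$ without zero divisors, with maximal ideal $\m$ and residue field $\C$. A typical example is $\C[[s_1,\dots,s_k]]$. The sign $\equiv$ means congruence modulo $\m$. We write $\mu\prec\la$ if $\la/\mu$ is a horizontal strip, and $\psi_{\la/\mu}$ is its weight in Macdonald's tableau formula.

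\begin{definition}\label{def}
A \emph{tableau family} $F$ is given by weights $W^{(n)}_{\la/\mu}(x)\in R[[x]]$, where $n\ge1$ and $\mu\prec\la$, with $W^{(n)}_{\la/\mu}(x)\equiv\psi_{\la/\mu}x^{|\la/\mu|}$ and $W^{(n)}_{\emp/\emp}=1$. We require that, for each $N$, the sums
\begin{equation}\label{tab}
F_\la(x_1,\dots,x_N):=\sum_{\la=\la(0)\succ\dots\succ\la(N)=\emp}\ \prod_{n=1}^NW^{(n)}_{\la(n-1)/\la(n)}(x_n)
\end{equation}
be symmetric and tend to $0$ in the local ring $R[[x_1,\dots,x_N]]$ as $|\la|\to\infty$.

Two tableau families $F$, $G$ form a \emph{Cauchy pair} if, for all $N$ and $M$,
\begin{multline}\label{cauchy}
\sum_\la c_\la F_\la(x_1,\dots,x_N)G_\la(y_1,\dots,y_M)\\
=\gamma_{NM}\prod_{i,j}\Pi(x_i,y_j)\prod_iu_M(x_i)\prod_jv_N(y_j)
\end{multline}
with some $c_\la,\gamma_{NM}\in R^\times$ and some series $u_M$, $v_N$ with constant term $1$. Two pairs are \emph{equivalent} if their corresponding functions differ by factors from $R^\times$.
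\end{definition}

We prove the following.

\smallskip
(1) Theorem \ref{thmA} exhibits the \emph{standard pairs}. They depend on two parameters $\al,\be\in\m$ and two signs $\eps,\de$. Both families are rational, and all weights and constants are explicit products. The case $\be=0$ is Olshanski's theorem.

\smallskip
(2) Theorem \ref{thmB}, the main result, says that \emph{there are no other Cauchy pairs}, apart from those obtained by an elementary operation that transposes the interpolation nodes indexed by $\emp$ and $(1)$.

\smallskip
(3) Corollary \ref{corC} says that \emph{neither the spin Hall--Littlewood functions nor the spin $q$-Whittaker polynomials are limits of Cauchy pairs} with parameters satisfying \eqref{range}.

\subsection{Examples and comments}
For $N=M=1$ and $(\eps,\de)=(1,-1)$, Theorem \ref{thmA} reads
$$
\sum_{m\ge0}\frac{(t;q)_m}{(q;q)_m}\prod_{j=0}^{m-1}\frac{(x-\al q^j)(y-\be q^{-j})}{(1-\be q^{-j-1}x)(1-t\al q^jy)}=\frac{\Pi(x,y)\Pi(\al,\be)}{\Pi(x,\be)\Pi(\al,y)},
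$$
a formal version of the $q$-Saalsch\"utz sum. For $\eps=\de=1$ it is Rogers' ${}_6\phi_5$ sum. For $\be=0$, $\eps=-1$, $\al=1$ (which is allowed by homogeneity), $F_\la$ is the polynomial $I_{\la\mid N}$ of \cite{Ols}, and $b_\la G_\la(u_1^{-1},\dots,u_M^{-1})$ is the dual function $\wt H_{\la\mid M}(u_1,\dots,u_M)$.

Theorem \ref{thmB} contains a converse to Olshanski's theorem in which no formal parameter appears. Suppose \eqref{cauchy} holds over $\C$. Let the weights of $F$ be polynomials with top term $\psi_{\la/\mu}x^{|\la/\mu|}$, and those of $G$ series with lowest term $\psi_{\la/\mu}y^{|\la/\mu|}$. Then $\hbar^{|\la|}F_\la(x/\hbar)$ and $\hbar^{-|\la|}G_\la(\hbar y)$ form a Cauchy pair over $\C[[\hbar]]$, and for this pair $\be=0$. Hence the $F_\la$ with $|\la|\ge2$ are either the $P_\la$ or the rescaled interpolation Macdonald polynomials with parameters $(q^{\pm1},t^{\pm1})$.

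The closest earlier classifications are due to Okounkov \cite{Ok2} and Korotkikh \cite{K}. They describe the interpolation polynomials with the extra vanishing property, assuming that the $i$th coordinate of a node depends only on $\la_i$, respectively only on $\la_i-\la_{i+1}$. We assume neither polynomiality nor the existence of nodes. The nodes and their form are deduced from the Cauchy identity.

The standard functions are degenerations of the elliptic interpolation functions of Rains \cite{R2} and Coskun--Gustafson \cite{CG}. Theorem \ref{thmA} should be viewed as a trigonometric form of Rains' elliptic Cauchy identity \cite{R3}, \cite{R4}. We give a short direct proof because we need the exact formulas. The new results are Theorem \ref{thmB} and its corollary.

None of the three factors in $qt(q-t)$ can be dropped from \eqref{range}. On the three lines, the families named in the preface give Cauchy pairs whose nodes are not of the standard form. We do not classify the pairs on these lines, nor those in which $\Pi$ itself is deformed, as it is in the elliptic case.

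\subsection{Organization of the paper}
In Section \ref{s2} we attach nodes to a Cauchy pair and show that they determine it. Section \ref{s3} constructs the standard pairs. In Section \ref{s4} we compute the nodes of an arbitrary pair. Section \ref{s5} deals with the limits $q\to0$ and $t\to0$.

\section{Cauchy pairs and their nodes}\label{s2}

\subsection{Preliminaries}
Let $\Y(N)$ be the set of partitions of length at most $N$, and $\La_N$ the ring of symmetric elements of $R[[x_1,\dots,x_N]]$. Let $L$ be an algebraic closure of the fraction field of $R$. We write $(m,\nu)$ for the partition with first row $m\ge\nu_1$ and remaining rows $\nu$.

For a horizontal strip $\la/\mu$, let $J$ be the set of columns it meets, and put
$$
z_j:=q^{j-1}t^{1-\la'_j},\qquad \om(u):=\frac{(1-qu)(1-tu/q)}{(1-u)(1-tu)}=\om\Big(\frac1{tu}\Big).
$$
Telescoping along the rows in \cite[ch.~VI, (6.24)(ii)]{M} gives
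\begin{equation}\label{psi}
\psi_{\la/\mu}=\prod_{i<j,\ i\notin J,\ j\in J}\om(z_j/z_i).
\end{equation}

The change $(q,t,y)\to(q^{-1},t^{-1},ty/q)$ preserves $\psi_{\la/\mu}$, $\Pi(x,y)$ and \eqref{range}. After rescaling the $G_\la$, it takes Cauchy pairs to Cauchy pairs with the same $F$. We call it the \emph{inversion}.

\subsection{The Pieri rule}
Fix a Cauchy pair $(F,G)$, and denote the weights of $G$ by $V^{(n)}_{\la/\mu}$. Since $F_\la\equiv P_\la$ and $F_\la\to0$, the $F_\la$ with $\la\in\Y(N)$ form a topological basis of $\La_N$. Put $\Pi_N(y):=\prod_{i\le N}\Pi(x_i,y)$. The coefficients of this series in $y$ generate $\La_N$ topologically.

\begin{lemma}\label{pieri}
For $\mu\in\Y(N)$, the series $T_\mu(y):=\sum_{\la\succ\mu}c_\la V^{(1)}_{\la/\mu}(y)F_\la(x_1,\dots,x_N)$ satisfies $T_\mu(y)=\Pi_N(y)v_N(y)T_\mu(0)$.
\end{lemma}

\begin{proof}
Let $y'$ consist of $N$ variables. Then $G_\la(y,y')=\sum_\mu V^{(1)}_{\la/\mu}(y)G'_\mu(y')$ with $G'_\mu\equiv P_\mu$. By \eqref{cauchy},
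$$
\sum_\mu T_\mu(y)G'_\mu(y')=\Pi_N(y)v_N(y)\sum_\mu T_\mu(0)G'_\mu(y').
$$
The $G'_\mu$ are linearly independent modulo $\m$, so their coefficients can be compared, one power of $\m$ at a time.
\end{proof}

Let $\mathcal U\subseteq\Y(N)$ be an upper set for inclusion. The $F_\la$ with $\la\in\mathcal U$ have the same closed span as the elements $T_\la(0)\equiv c_\la F_\la$ with $\la\in\mathcal U$. By Lemma \ref{pieri}, this span is an \emph{ideal} of $\La_N$. Thus, to any difference of two upper sets there corresponds a $\La_N$-module, with basis formed by the images of the corresponding $F_\la$. We write $\MM[\mu,\ka]$ for the module of an interval. We write $\MM^n_\nu$ for the module of the partitions $(\la_1,\dots,\la_n,\nu)\in\Y(N)$ with a given \emph{tail} $\nu$.

\subsection{The nodes}

\begin{proposition}\label{nodes}
{\rm(i)} Fix $n\ge1$ and $\nu$, and put $w_m:=W^{(n)}_{(m,\nu)/\nu}$ for $m\ge\nu_1$. Then $w_{m+1}(x)/w_m(x)$ is the product of a unit of $R[[x]]$ and a factor $x-a_n(m,\nu)$ with $a_n(m,\nu)\in\m$.

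{\rm(ii)} Put $a_i(\la):=a_i(\la_i,(\la_{i+1},\la_{i+2},\dots))$. The module $\MM^n_\nu$ is isomorphic to $\La_n$, on which $\La_N$ acts through the substitution $x_i=a_i(\la)$, $i>n$; these values depend on the tail only. The submodule spanned by the $F_\la$ with $\la_n\ge m$ corresponds to the ideal generated by
$$
\prod_{i=1}^n\ \prod_{k=\nu_1}^{m-1}(x_i-a_n(k,\nu)).
$$
\end{proposition}

We call $a(\la):=(a_1(\la),a_2(\la),\dots)$ the \emph{node} of $F$ indexed by $\la$. The case $n=0$ of (ii) says that the diagonal entry at $\la$ of multiplication by $f\in\La_N$ is $f(a_1(\la),\dots,a_N(\la))$. The nodes of $G$ are defined in the same way.

\begin{proof}
Define $F_{\la/\nu}(x_1,\dots,x_n)$ by \eqref{tab}, with chains ending at $\nu$. We show, by descending induction on $n$, that $F_\la\mapsto F_{\la/\nu}$ is an injective homomorphism $\MM^n_\nu\to\La_n$. For $n=N$ it is the identity map.

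Assume this for some $n\ge1$. The substitution $\La_N\to\La_n$ is onto, so the submodule $\{\la_n\ge m\}$ goes to an ideal. The first $\nu_1$ columns meet every strip of a chain from $\la$ to $\nu$, and so \eqref{psi} gives $F_{\la/\nu}\equiv P_{(\la_1,\dots,\la_n)}$. Modulo $\m$, the ideal is therefore generated by $(x_1\cdots x_n)^m$. Hence it is generated by $F_{(m^n,\nu)/\nu}$.

Only one chain contributes to this function. So it is a product of univariate series, the last one being $w_m(x_n)$. Being symmetric, it equals $\prod_iw_m(x_i)$ up to a unit. The ideals decrease with $m$, whence $w_m$ divides $w_{m+1}$. Since $w_m\equiv x^m$, Weierstrass preparation gives (i) and (ii) for this $n$.

Finally, interlacing shows that
$$
F_{\la/\nu}(x_1,\dots,x_n)=\sum_{k\ge\la_n}F_{\la/(k,\nu)}(x_1,\dots,x_{n-1})\,w_k(x_n).
$$
Divide by $w_m(x_n)$ and put $x_n=a_n(m,\nu)$. On the ideal $\{\la_n\ge m\}$ this map has kernel $\{\la_n>m\}$, and it induces the required embedding of $\MM^{n-1}_{(m,\nu)}$.
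\end{proof}

\begin{proposition}\label{unique}
Two Cauchy pairs with the same nodes, for both families, are equivalent.
\end{proposition}

\begin{proof}
Let the pairs be $(F,G)$ and $(\wt F,\wt G)$, and take $M=N$. The coefficient of $F_\emp$ in Lemma \ref{pieri} gives $v_N(y)\prod_i\Pi(a_i(\emp),y)=1$, and there is a similar formula for $u_N$. So the right-hand sides of \eqref{cauchy} for the two pairs are proportional.

Order $\Y(N)$ by comparing the last coordinate at which two partitions differ. This is a well-ordering. By Proposition \ref{nodes}(ii), used for $n=N,\dots,1$, the closed span of $\{F_\mu:\mu\ge\la\}$ depends only on the nodes. Hence $\wt F_\la=\sum_{\mu\ge\la}A_{\mu\la}F_\mu$ and $\wt G_\la=\sum_{\mu\ge\la}B_{\mu\la}G_\mu$, with invertible diagonal entries. Comparing the two Cauchy identities, we see that $\sum_\ka A_{\mu\ka}\wt c_\ka B_{\la\ka}=0$ for $\mu\ne\la$. Induction on the column index shows that $A$ and $B$ are diagonal.
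\end{proof}

The next lemma is the source of all constraints on the nodes.

\begin{lemma}\label{span}
Suppose that $F_\mu$ generates $\MM[\mu,\ka]$. Let $\OO[\mu,\ka]$ be the $L$-algebra generated by the action of $\La_N$ on $L\otimes\MM[\mu,\ka]$.

{\rm(i)} The dimension of $\OO[\mu,\ka]$ is the cardinality of $[\mu,\ka]$. The coefficients of $\Pi_N(y)$ span a subspace of dimension at most $\#\{\la:\mu\prec\la\subseteq\ka\}$.

{\rm(ii)} If $\ka/\mu$ is nonempty and lies in one column, then the hypothesis holds, and in $\OO[\mu,\ka]$ one has
$$
\Pi_N(y)=U(y)+U'(y)\,p_1,\qquad U,U'\in L[[y]],\quad p_1:=\textstyle\sum_i x_i.
$$
\end{lemma}

\begin{proof}
(i) By Nakayama's lemma, $T_\mu(0)$ is a generator as well, so $f\mapsto fT_\mu(0)$ identifies the algebra with the module. Now apply Lemma \ref{pieri}.

(ii) The interval is a chain. By Macdonald's Pieri rule and \eqref{range}, the elements $p_1^jF_\mu$ with $0\le j\le|\ka/\mu|$ form a basis. The span in (i) contains $1$ and $p_1$ and has dimension at most $2$.
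\end{proof}

\subsection{The exchange}
Write $\square:=(1)$. We describe an operation on Cauchy pairs that transposes $a_1(\emp)$ and $a_1(\square)$. Let $s$ be the value of the univariate function $F_\square$ at $a_1(\square)$. We may assume $s\ne0$, since otherwise $a_1(\emp)=a_1(\square)$. Put $s_1:=sc_\square/c_\emp$. The left-hand side of \eqref{cauchy} is unchanged by the replacement
$$
F_\square\to F_\square-s,\qquad G_\emp\to1+s_1G_\square.
$$

The new functions are again tableau sums. For $F$, subtract $s$ from $W^{(1)}_{\square/\emp}$. For $G$, put $N=1$ and $x_1=a_1(\square)$ in \eqref{cauchy}. The $F_{(k)}$ with $k\ge2$ vanish there, so
$$
1+s_1G_\square(y_1,\dots,y_M)=r_M\prod_{j\le M}h(y_j),\qquad r_M\in R^\times,\quad r_0=h(0)=1.
$$
Subtracting the same identity for $M-1$, we get
$$
s_1V^{(M)}_{\square/\emp}(y_M)\prod_{j<M}V^{(j)}_{\square/\square}(y_j)=(r_Mh(y_M)-r_{M-1})\prod_{j<M}h(y_j).
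$$
Hence $V^{(j)}_{\square/\square}=d_jh$ with $d_j\in R^\times$, and the elements $s_M:=s_1d_1\cdots d_{M-1}/r_{M-1}$ satisfy
$$
s_MV^{(M)}_{\square/\square}=s_{M+1}\big(1+s_MV^{(M)}_{\square/\emp}\big).
$$
Regard $V^{(M)}$ as a matrix with rows $\la$ and columns $\mu$. Let $E_M$ be the identity matrix with an extra entry $s_M$ at $(\emp,\square)$. The last relation says that $E_MV^{(M)}E_{M+1}^{-1}$ has no entry at $(\emp,\square)$. So these matrices are supported on horizontal strips, and their tableau sums are the new functions. Dividing each matrix by its entry at $(\emp,\emp)$, which is a multiple of $h$, we obtain a Cauchy pair.

We call this the \emph{exchange} in $F$. By Proposition \ref{nodes}(i), it transposes $a_1(\emp)$ and $a_1(\square)$ and changes no other node coordinate of $F$ or $G$. The exchange in $G$ is defined in the same way.

\section{The standard pairs}\label{s3}

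\subsection{Formulation of the theorem}
Let $\al,\be\in\m$ and $\eps,\de\in\{\pm1\}$. Put $\al_n:=\al t^{\eps(1-n)}$. Put $\be_*:=\be$ if $\de=1$, and $\be_*:=t\be/q$ if $\de=-1$. With $J$ and $z_j$ as in \eqref{psi}, define
\begin{equation}\label{W}
W^{(n)}_{\la/\mu}(x):=\psi_{\la/\mu}\,C^{(n)}_{\la/\mu}\,
\frac{\prod_{j\in J}(x-\al_nz_j^{\eps})\prod_{j\le m,\ j\notin J}(1-\be_*z_j^{\de}x)}{\prod_{j\le m}\big(1-\be_*(tq^{j-1})^{\de}x\big)}.
\end{equation}
Here $m\ge\la_1$, and the expression does not depend on $m$. The constant $C^{(n)}_{\la/\mu}$ equals $1$ if $\eps\ne\de$. If $\eps=\de=1$, then
$$
C^{(n)}_{\la/\mu}:=\prod_{j\in J}\frac1{(1-\vk z_j^2)(1-t\vk z_j^2)}\prod_{i<j,\ i,j\in J}\om(\vk z_iz_j),\qquad\vk:=\al_n\be_*.
$$
If $\eps=\de=-1$, we use the same expression with $q$, $t$ and the $z_j$ inverted, keeping $\vk=\al_n\be_*$.

Let $F$ be given by \eqref{tab} and \eqref{W}, and let $G$ be obtained by interchanging $(\al,\eps)$ and $(\be,\de)$. Put
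$$
\xi_i(\la):=\al(q^{\la_i}t^{1-i})^\eps,\qquad\eta_i(\la):=\be(q^{\la_i}t^{1-i})^\de,
$$
and abbreviate $\xi_i:=\xi_i(\emp)$, $\eta_i:=\eta_i(\emp)$.

\begin{theorem}\label{thmA}
The families $F$ and $G$ form a Cauchy pair with nodes $\xi(\la)$ and $\eta(\la)$. Namely,
\begin{equation}\label{std}
\sum_\la c_\la F_\la(x_1,\dots,x_N)G_\la(y_1,\dots,y_M)=\prod_{i=1}^N\prod_{j=1}^M\frac{\Pi(x_i,y_j)\Pi(\xi_i,\eta_j)}{\Pi(x_i,\eta_j)\Pi(\xi_i,y_j)}.
\end{equation}
If $\eps\ne\de$, then $c_\la=b_\la$. If $\eps=\de$, then
$$
c_\la=b_\la\prod_{k=1}^{\ell(\la)}\frac{(\al\be_*t^{\eps(2-k)};q^\eps)_{2\la_k}}{C_k(\la)},\qquad C_k(\la):=C^{(k)}_{(\la_k,\la_{k+1},\dots)/(\la_{k+1},\la_{k+2},\dots)}.
$$
\end{theorem}

We call $(F,G)$ a \emph{standard pair}. The nodes are read off from \eqref{W}, and the convergence $F_\la\to0$ is clear. In the rest of the proof we treat $q,t,\al,\be$ as indeterminates. This is allowed because all Taylor coefficients involved are regular on \eqref{range}. The inversion, combined with $(\eps,\de,\be)\to(-\eps,-\de,t\be/q)$, preserves \eqref{std}. So we assume $\eps=1$.

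\subsection{Proof of Theorem \ref{thmA}: symmetry}
We regard $W^{(n)}(x)$ as a matrix with rows $\la$ and columns $\mu$. The next lemma shows that the $F_\la$ are symmetric. For $\de=1$ it is a form of the quasi-commutation relation in \cite[\S3]{R1}. We use the standard residue method.

\begin{lemma}\label{sym}
The product $W^{(n)}(x)W^{(n+1)}(x')$ is symmetric in $x$ and $x'$.
\end{lemma}

\begin{proof}
Write $\al,\be$ for $\al_n,\be_*$, so that $\vk=\al\be$. Consider the entry $(\la,\nu)$, where $\la/\nu$ has at most two boxes in each column. Let $K$ be the set of columns with exactly one box. An intermediate shape is determined by the subset $I\subseteq K$ of columns shortened at the first step; put $I^c:=K\setminus I$.

Use \eqref{psi} and $\om(u)=\om(1/tu)$. The factors involving a column outside $K$ do not depend on $I$ and are symmetric in $x,x'$. The rest of the entry is
$$
S(x,x'):=\sum_{I\subseteq K}\Omega_I\prod_{i\in I,\ j\in I^c}\om(z_i/z_j)\prod_{i\in I}f(z_i)\prod_{j\in I^c}g(z_j).
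$$
Subsets $I$ that do not give a partition contribute zero, because $\om(1/q)=0$. For $\de=-1$ we have $\Omega_I=1$ and
$$
f(z)=(x-\al z)\Big(1-\frac{\be x'}{tz}\Big),\qquad g(z)=\Big(1-\frac{\be x}z\Big)\Big(x'-\frac{\al z}t\Big).
$$
For $\de=1$ we have $\Omega_I=\prod_{i<j\in I}\om(\vk z_iz_j)\prod_{i<j\in I^c}\om(\vk z_iz_j/t)$ and
$$
f(z)=\frac{(x-\al z)(1-t\be zx')}{(1-\vk z^2)(1-t\vk z^2)},\qquad g(z)=\frac{(1-\be zx)(x'-\al z/t)}{(1-\vk z^2)(1-\vk z^2/t)}.
$$
Treat the $z_i$ as independent variables. We prove that $\Delta:=S(x,x')-S(x',x)$ vanishes, by induction on $|K|$. The function $\Delta$ is symmetric in the $z_i$, so it has no poles at $z_i=z_j$.

\emph{The case $\de=-1$.} The residue of $S$ at $z_j=tz_i$ comes from the terms with $i\in I$, $j\in I^c$. Any other index $k$ interacts with $i$ and $j$ through the factor $\om(z_k/z_j)=\om(z_i/z_k)$, whether or not $k\in I$. The product $f(z_i)g(tz_i)$ is symmetric in $x,x'$. Hence the residue of $\Delta$ is a multiple of the $\Delta$ for $K\setminus\{i,j\}$, and it vanishes.

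So $\Delta$ is a combination of $z_i^{-1},1,z_i$. Since $\om(0)=\om(\infty)=1$, the two extreme coefficients are multiples of the $\Delta$ for $K\setminus\{i\}$. Thus $\Delta$ does not depend on the $z_i$. The substitution $z_i\to\be xx'/(\al z_i)$, together with $I\to I^c$, turns $S(x,x')$ into $S(x',x)$. Therefore $\Delta=-\Delta$.

\emph{The case $\de=1$.} Put $\bar z:=1/(\vk z)$. Then $zg(z)=\bar zf(\bar z)$, whence
$$
S\prod_iz_i=\sum_{w_i\in\{z_i,\bar z_i\}}\ \prod_{i<j}\om(\vk w_iw_j)\prod_iw_if(w_i).
$$
This is invariant under each change $z_i\to\bar z_i$, so it has no poles at $z_i=\bar z_i$ or $z_i=\bar z_j$. Up to the symmetries, the remaining poles are at $t\vk z_i^2=1$ and $t\vk z_iz_j=1$. There the interaction with any other index $k$ is the same for $w_k=z_k$ and $w_k=\bar z_k$. The numerator of $f(z_i)$, respectively of $f(z_i)f(z_j)$, is symmetric in $x,x'$. By induction, the residues of $\Delta$ vanish. So $\Delta\prod_iz_i$ has no poles, and it tends to $0$ as $z_i\to0,\infty$. Hence it is zero.
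\end{proof}

\subsection{Proof of Theorem \ref{thmA}: the Cauchy identity}
Denote the right-hand side of \eqref{std} by $\wt\Pi(x,y)$. Putting $x_N=\xi_N$ removes the last variable both from $\wt\Pi$ and from the $F_\la$, and likewise for $y_M=\eta_M$. So it suffices to treat $M=N$, and the constants will not depend on $N$.

\emph{Step} 1. We claim that $F_\la(\xi(\ka))=0$ unless $\la\subseteq\ka$, and that $F_\la(\xi(\la))\ne0$. The argument is Okounkov's \cite{Ok1}. Suppose a chain removes the box $(1,j)$ at step $n_j$. Then $n_1\ge n_2\ge\cdots$ and $n_j\ge\la'_j$. The factor of this box vanishes at $\xi(\ka)$ exactly when $\ka_{n_j}=j-1$. In a nonzero term we therefore have $\ka_{n_j}\ge j$, by induction on $j$. This gives $\la\subseteq\ka$. For $\ka=\la$ it gives $n_j=\la'_j$. So only the chain $\la(k)=(\la_{k+1},\la_{k+2},\dots)$ remains, and its weight is nonzero.

\emph{Step} 2. We claim that, for $\la\in\Y(N)$, the functions $F_\ka(x)$ with $\ka\subseteq\la$ and the functions $\wt\Pi(x,\eta(\ka))$ with $\ka\subseteq\la$ have the same span over the fraction field.

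Put $\mathcal W(x):=W^{(1)}(x)W^{(1)}(0)^{-1}$. By Lemma \ref{sym}, these matrices commute and
$$
W^{(1)}(x_1)\cdots W^{(N)}(x_N)=\mathcal W(x_1)\cdots\mathcal W(x_N)\,W^{(1)}(0)\cdots W^{(N)}(0).
$$
They are triangular, with pairwise distinct diagonal entries
$$
W^{(1)}_{\ka/\ka}(x)=\prod_j\Pi(x,\eta_j(\ka))/\Pi(x,\eta_j).
$$
So their blocks indexed by $\{\ka\subseteq\la\}$ are simultaneously diagonalizable. Hence the first span is contained in the second. Equality follows by counting dimensions.

\emph{Step} 3. Expand $\wt\Pi(x,y)=\sum_{\la,\ka}c_{\la\ka}F_\la(x)G_\ka(y)$, and put $y=\eta(\mu)$. By Step 1 for $G$ and Step 2 for $F$,
$$
\sum_{\ka\subseteq\mu}c_{\la\ka}G_\ka(\eta(\mu))=0\quad\text{unless }\la\subseteq\mu.
$$
By induction on $\mu$, we get $c_{\la\mu}=0$ unless $\la\subseteq\mu$. Interchanging $F$ and $G$, we conclude that the expansion is diagonal.

\emph{Step} 4. It remains to compute $c_\la$. Take $N=M=l:=\ell(\la)$ and $x=\xi(\la)$. Then \eqref{std} becomes an identity of rational functions in $y$, with a sum over $\ka\subseteq\la$. Put $y^*_k:=(\al q^{\la_k-1}t^{2-k})^{-1}$. Take the residue at $y_l=y_1^*$, and put $y_{l+1-k}=y_k^*$ for $k\ge2$.

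A chain has this pole only if its last step is $(\la_1)\succ\emp$. Inductively, the step with variable $y_k^*$ must be $(\la_1,\dots,\la_k)\succ(\la_1,\dots,\la_{k-1})$. Otherwise it leaves column $\la_k$ untouched at height $k-1$, and that column gives a zero factor. So only $\ka=\la$ and a single chain survive, and $c_\la=\wt\Pi/(F_\la G_\la)$ is a ratio of explicit products.

The powers of $\al$ cancel. What is left is a constant from $\Q(q,t)$ times factors that depend on $\al\be$ and equal $1$ at $\al\be=0$. The constant is $b_\la$, by \eqref{mac}. Put $m:=\la_k$, $w:=\al\be t^{1-k}$ and $(w)_m:=(w;q)_m$. Row $k$ contributes the following factors:
$$
\begin{array}{c|ccc}
&\wt\Pi&F_\la&G_\la\\ \hline
\de=-1&(wt^l)_m/(w)_m&1/(w)_m&(wt^l)_m\\
\de=1&(wt)_m/(wt^{1-l})_m&C_k(\la)/(wtq^m)_m&1/(wt^{1-l})_m
\end{array}
$$
For the last entry, put $w':=wt^{1-l}$. The numerator of \eqref{W} gives $(tw'q^{m-1})_m$, and the constant $C$ of a one-row strip telescopes to $1/\big((w')_m(tw'q^{m-1})_m\big)$. The table yields the stated values of $c_\la$. \qed

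\section{Classification}\label{s4}

\subsection{Formulation of the theorem}

\begin{theorem}\label{thmB}
Assume \eqref{range}. Every Cauchy pair becomes equivalent to a standard pair after at most one exchange in $F$ and at most one exchange in $G$.
\end{theorem}

Fix a Cauchy pair. We say that \emph{$n$ rows are regular over the tail $\nu$}, with parameters $\al\in\m$ and $\eps=\pm1$, if
$$
a_i(\la)=\al(q^{\la_i}t^{1-i})^\eps\qquad(1\le i\le n)
$$
for all $\la=(\la_1,\dots,\la_n,\nu)$. One exception is permitted: the values of $a_1$ at the two smallest such partitions, $(\nu_1^n,\nu)$ and $(\nu_1+1,\nu_1^{n-1},\nu)$, may be transposed.

\begin{proposition}\label{regular}
For every $n\ge2$ and every $\nu$, $n$ rows are regular over $\nu$.
\end{proposition}

\begin{proof}[Derivation of Theorem \ref{thmB}]
Take $\nu=\emp$. The parameters do not depend on $n$, since they are visible in the first two rows (for $\al=0$ the sign plays no role). So the nodes of $F$ are the $\xi(\la)$, after an exchange if necessary. The same applies to $G$. Now use Theorem \ref{thmA} and Proposition \ref{unique}.
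\end{proof}

The rest of the section proves Proposition \ref{regular}. By the inversion, an argument given for $\eps=1$ also covers $\eps=-1$. When the tail is fixed, the variables $x_i$ with $i>n$ are constants. They only multiply $\Pi_N(y)$ by an invertible scalar series, so we drop them.

\subsection{Two lemmas}
We abbreviate $\Pi(a):=\Pi(a,y)$ and $\partial:=\partial/\partial a$, and put
$$
\rho(a):=\frac{\Pi(a)}{1-tay}=\frac{(qtay;q)_\infty}{(ay;q)_\infty}.
$$
We use the group ring $\Z[L^\times]$, with the convention $[0]:=0$. Its elements are determined by their power sums.

\begin{lemma}\label{div}
{\rm(i)} Let $a\ne a'$, and let $\rho(a)/\rho(a')$ be a ratio of two polynomials in $y$ of degree at most $2$. Then $a'=q^ra$ with $r=\pm1,\pm2$. For $r=1,2$ the ratio equals $(qtay;q)_r/(ay;q)_r$, in lowest terms.

{\rm(ii)} If $a\ne0$, then $\partial\log\rho(a)$ is not a rational function of $y$ with at most two finite poles.
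\end{lemma}

\begin{proof}
Note that if $t=q^k$, then $k\ge2$, by \eqref{range}.

(i) Write the ratio as $\prod_w(1-wy)^{-D(w)}$ with $D\in\Z[L^\times]$. Taking logarithms gives $(1-[q])D=(1-[qt])([a]-[a'])$. The right-hand side must have total weight $0$ on each coset of $q^\Z$. If $a'\notin q^\Z a$, this forces $t=q^k$. Then $D=\sum_{j=0}^k([q^ja]-[q^ja'])$ has three uncancelled terms of the same sign, which is impossible. If $a'=q^ra$, say with $r>0$, then $D=\sum_{j=0}^{r-1}([q^ja]-[q^{j+1}ta])$. The positive terms with $j\le2$ do not cancel, so $r\le2$.

(ii) The series $h:=\partial\log\rho(a)$ satisfies
$$
h(y)-h(qy)=\frac y{1-ay}-\frac{qty}{1-qtay}.
$$
If $h$ is rational, the left-hand side has at least two poles on every coset of $q^\Z$ that contains a pole of $h$. So $t=q^k$. Then $h=\sum_{j=0}^kq^jy/(1-q^jay)$ has at least three poles.
\end{proof}

\begin{lemma}\label{col}
Let $n\ge2$ and $m\ge\nu_1$. Put $\ka_j:=((m+1)^j,m^{n-j},\nu)$ and $b:=a_n(m,\nu)$. Suppose that, for some $a$,
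$$
\{a_1(\ka_0),a_1(\ka_1)\}=\{a,qa\},\qquad a_i(\ka_0)=at^{1-i}\quad(1<i<n).
$$
Let $X$ be the multiset of the first $n$ coordinates of $a(\ka_n)$. Then one of the following holds:

{\rm(A)} $b=at^{1-n}$ and $X=\{qa,qa/t,\dots,qat^{1-n}\}$;

{\rm(B)} $a\ne0$, $b=qta$ and $X=\{ta,a,\dots,at^{2-n}\}$.
\end{lemma}

\begin{proof}
We work in $\OO:=\OO[\ka_0,\ka_n]$. Its quotient $\OO[\ka_0,\ka_1]$ is $L[x]/((x-a)(x-qa))$. In this quotient $\Pi(x)=\Pi(a)(1-uy)/(1-tay)$, where $u$ is a linear polynomial in $x$. By Lemma \ref{span}(ii), the identity lifts to $\OO$:
$$
\prod_{i=1}^n\Pi(x_i)=\Pi(b)\prod_{i=1}^{n-1}\Pi(at^{1-i})\cdot\frac{1-uy}{1-tay},\qquad u\in\OO.
$$
Taking logarithms, we obtain
\begin{equation}\label{pr}
\sum_{i=1}^nx_i^r=b^r+\sum_{i=1}^{n-1}(at^{1-i})^r+\frac{1-q^r}{1-t^r}\big((ta)^r-u^r\big),\qquad r\ge1.
\end{equation}
Put $E(z)=\sum_kE_kz^k:=(1-bz)^{-1}\prod_{i\le n}(1-x_iz)$. Then \eqref{pr} means that
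$$
E(z)(1-qtaz)(1-uz)=E(tz)(1-at^{2-n}z)(1-quz),
$$
that is,
$$
(1-t^{k+1})E_{k+1}-\big(qta+u-t^k(at^{2-n}+qu)\big)E_k+qau(t-t^{k+1-n})E_{k-1}=0.
$$
We have $E_k=b^{k-n}E_n$ for $k\ge n$, and $E_n=\prod_i(b-x_i)$. By Proposition \ref{nodes}, $E_n$ spans the one-dimensional ideal of $\OO$ corresponding to $\ka_n$. Hence $E_n\ne0$ and $uE_n=u_*E_n$, where $u_*$ is the value of $u$ at $a(\ka_n)$. The recurrence now gives
\begin{gather}
(1-t^{n+1})b=(q-t)ta+(1-qt^n)u_*,\label{e1}\\
b^{k-n-1}\big\{(b-qta)(b-u_*)-t^{k-1}(tb-at^{2-n})(tb-qu_*)\big\}=0\quad(k>n).\label{e2}
\end{gather}

If $b=0$, then \eqref{e2} with $k=n+1$ gives $au_*=0$, and \eqref{e1} gives $a=u_*=0$. This is case (A).

If $b\ne0$, both products in \eqref{e2} vanish. Since $qt^n\ne1$ and $q\ne t$, either $b=u_*=at^{1-n}$, or $b=qta$ and $u_*=t^2a$. Substituting $u_*$ into \eqref{pr} gives $X$ in both cases.
\end{proof}

\subsection{Proof of Proposition \ref{regular}: two rows}
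Fix $\nu$. For $k\ge m\ge\nu_1$, put $b_m:=a_2(m,\nu)$ and $a_{k,m}:=a_1((k,m,\nu))$. The brackets $\langle\rho(a_j)\rangle$ and $\langle\Pi(a_j)\rangle$ denote linear spans over $L$. In them, a value $a$ occurring $r$ times contributes the derivatives in $a$ of orders $0,\dots,r-1$. The Taylor coefficients of $\rho(a)$ are nonzero multiples of the powers of $a$, and the same is true of $\Pi(a)$. So either span has dimension equal to the size of the multiset $\{a_j\}$, and it determines this multiset. Put
$$
\LL_{m,k}:=\Pi(b_m)\,\langle\Pi(a_{j,m})\rangle_{m\le j\le k},\qquad (D\chi)(y):=y\big(\chi(y)-t^2\chi(qy)\big).
$$
The operator $D$ is injective, and a direct computation gives
\begin{equation}\label{D}
D\big(\Pi(x)\Pi(x')\big)=(1-t)\,y\,\big(1+t-t(x+x')y\big)\rho(x)\rho(x').
\end{equation}

\emph{Step} 1. We prove that, for $k>m$ and $b:=b_m$,
\begin{gather}
\LL_{m+1,k}\subset\LL_{m,k},\label{R1}\\
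D\LL_{m+1,k}\subset(1-by)(1-tby)\rho(b)\,\langle\rho(a_{j,m})\rangle_{m\le j\le k}.\label{R2}
\end{gather}
By Proposition \ref{nodes}, Lemma \ref{span} applies to $\OO_m:=\OO[(m,m,\nu),(k,k,\nu)]$. Moreover, with $\pi:=(x_1-b)(x_2-b)$,
$$
\OO_m/\pi\OO_m=L[x]\Big/\prod_{j=m}^k(x-a_{j,m}),
$$
and multiplication by $\pi$ identifies the quotient algebra $\OO_{m+1}$ with the ideal $\pi\OO_m$.

Let $S\subset\OO_m$ be the span of the coefficients of $f(y):=\Pi(x_1)\Pi(x_2)$. It maps onto $\OO_m/\pi\OO_m$, and its dimension is at most $k-m+1$ by Lemma \ref{span}(i). So $\OO_m=S\oplus\pi\OO_m$. Consequently $\LL_{m,k}$ is the set of all series $\ell(f(y))$, where $\ell$ is a linear functional on $\OO_m$. This proves \eqref{R1}.

Given $\chi\in\LL_{m+1,k}$, choose $\ell$ with $\ell(f(y))=0$ and $\ell(\pi f(y))=\chi(y)$. Put $\phi(y):=\ell(p_1f(y))\in\LL_{m,k}$. Apply $\ell$ to the identity
$$
(1-x_1y)(1-x_2y)f(y)=(1-tx_1y)(1-tx_2y)f(qy),
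$$
using $x_1x_2=\pi+bp_1-b^2$. The result is
$$
D\chi=(1-by)\phi(y)-t(1-tby)\phi(qy).
$$
For $\phi=\Pi(b)\Pi(x)$ the right-hand side equals $(1-t)(1-by)(1-tby)\rho(b)\rho(x)$. This proves \eqref{R2}.

\emph{Step} 2. We prove that one of the elements $a:=a_{m,m}$ and $a':=a_{m+1,m}$ is $q$ times the other. Take $k=m+1$ and a nonzero $\chi\in\LL_{m+1,m+1}$. Put $p(x):=1+t-t(x+b)y$.

Let $a\ne a'$. By \eqref{R1}, $\chi$ is a combination of $\Pi(b)\Pi(a)$ and $\Pi(b)\Pi(a')$. The series $D\chi$ is nonzero and has no constant term. So by \eqref{R2} it is a nonzero multiple of $(1-by)(1-tby)\rho(b)(\rho(a)-\rho(a'))$. Comparing with \eqref{D}, we get $Q\rho(a)=Q'\rho(a')$, where
$$
Q=(1-by)(1-tby)-d\,yp(a),\qquad Q'=(1-by)(1-tby)-d'yp(a')
$$
with some $d,d'\in L$. By Lemma \ref{div}(i) and symmetry, it remains to exclude $a'=q^2a$. In that case
$$
Q=(1-ay)(1-qay),\qquad Q'=(1-ta'y)(1-ta'y/q).
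$$
Eliminating $d$ from the first equality gives $a(q-t)(a-tb)=0$. Eliminating $d'$ from the second gives $a'(q-t)(b-ta')=0$. Hence $a=q^2t^2a$, a contradiction.

Let $a=a'$. Then $\chi$ is a combination of $\Pi(b)\Pi(a)$ and $\Pi(b)\,\partial\Pi(a)$, and $D\chi$ is a nonzero multiple of $(1-by)(1-tby)\rho(b)\,\partial\rho(a)$. The same comparison shows that $Q\,\partial\log\rho(a)$ is a polynomial, for some $Q$ of the above form. By Lemma \ref{div}(ii), $a=0$.

Now Lemma \ref{col} applies with $n=2$. For $n=2$, case (B) is case (A) with $(q,t,a)$ replaced by $(q^{-1},t^{-1},qa)$. So for every $m$ there are $a\in\m$ and $\eps=\pm1$ such that
\begin{equation}\label{tri}
\{a_{m,m},a_{m+1,m}\}=\{a,q^\eps a\},\quad b_m=t^{-\eps}a,\quad\{a_{m+1,m+1},b_{m+1}\}=\{q^\eps a,q^\eps b_m\}.
\end{equation}

\emph{Step} 3. Let $(a^+,\eps^+)$ be the parameters in \eqref{tri} for $m+1$. If $a=0$, then $a^+=0$. Assume $a\ne0$ and $\eps=1$, so that $b:=b_m=a/t$. We prove that $a_{m+1,m+1}=a^+=qa$ and $\eps^+=1$.

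The ratio $a_{m+1,m+1}/b_{m+1}$ is $t^{\pm1}$, which differs from $(qt)^{\pm1}$. Hence $a_{m+1,m+1}=a^+$. The only alternative to our claim is therefore $(a^+,\eps^+)=(qb,-1)$. Then $a_{m+2,m+1}=b$ and $b_{m+1}=qa$. Apply \eqref{R2} with $k=m+2$ to $\chi=\Pi(b)\Pi(qa)$, writing $a'':=a_{m+2,m}$:
$$
\frac{y\,(1+t-t(qa+b)y)}{(1-ay)(1-by)}\,\rho(qa)\in\langle\rho(a),\rho(qa),\rho(a'')\rangle.
$$
The rational factor on the left has a pole at $y=1/b$, because $qt^2\ne1$. The ratio $\rho(a)/\rho(qa)=(1-qtay)/(1-ay)$ has no pole there. So the third generator enters with a nonzero coefficient.

If $a''\in\{a,qa\}$, the third generator is $\partial\rho(a'')$. Dividing by $\rho(a'')$, we find that $\partial\log\rho(a'')$ is rational with at most two finite poles. This contradicts Lemma \ref{div}(ii).

Otherwise, $\rho(a'')/\rho(qa)$ is a polynomial of degree at most $2$ divided by $(1-ay)(1-by)$, and it has a pole at $1/b$. By Lemma \ref{div}(i), $a''\in\{a/q,q^2a,q^3a\}$. The reciprocals of the poles then lie among $a/q$, $a$, $q^2ta$, $q^3ta$. None of these equals $b=a/t$, again a contradiction.

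\emph{Step} 4. By Steps 2 and 3, the elements $b_m$, $a_{m,m}$, $a_{m+1,m}$ have the regular values for one pair $(\al,\eps)$, with a possible transposition only at $m=\nu_1$. It remains to treat $a_{k,m}$ for $k\ge m+2$.

The left-hand side of \eqref{R2} has dimension $k-m$ and consists of series without constant term. The right-hand side has dimension $k-m+1$. So it is spanned by the left-hand side and by $(1-by)(1-tby)\rho(b)\rho(a)$, with $a$ as in \eqref{tri}. Thus the multiset $\{a_{j,m}\}_{m\le j\le k}$ is determined by $a$, $b_m$ and $\LL_{m+1,k}$. The same holds for a standard pair with parameters $(\al,\eps)$. By induction on $k-m$, the multisets of the two pairs coincide. This proves Proposition \ref{regular} for $n=2$.

\subsection{Proof of Proposition \ref{regular}: induction on the number of rows}
Let $n\ge3$, and fix $\nu$. For $m\ge\nu_1$, let $(\al_m,\eps_m)$ be the parameters of $n-1$ rows over the tail $(m,\nu)$. Fix $m$, and assume $\eps_m=1$. Lemma \ref{col} applies with $a=\al_mq^m$. If $a=0$, it gives $a_n(m,\nu)=0$ and $\al_{m+1}=0$. Assume $a\ne0$. Then the elements of $X$ are nonzero, so $\al_{m+1}\ne0$.

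\emph{Step} 1. We prove that $(\al_{m+1},\eps_{m+1})=(\al_m,1)$. For large $k$, consider the interval formed by
$$
\mu_j:=(k,(m+1)^{n-3+j},m^{2-j},\nu),\qquad j=0,1,2.
$$
By Lemma \ref{span}(ii), the series $f_j:=\prod_{i\le n}\Pi(a_i(\mu_j))$ lie on an affine line. We know that $f_0/f_1=(1-tzy)/(1-zy)$, where $z:=at^{2-n}\ne0$. Hence $f_2/f_1=(1-w_ky)/(1-zy)$ for some $w_k\in L$. Taking logarithms,
$$
(1-[t])\sum_{i\le n}\big([a_i(\mu_2)]-[a_i(\mu_1)]\big)=(1-[q])([z]-[w_k]).
$$
On the left, only the first coordinates depend on $k$. So
$$
(1-[t])\big([\al_{m+1}q^{\eps_{m+1}k}]-[\al_mq^k]\big)+(1-[q])[w_k]
$$
does not depend on $k$. Suppose the parameters differ. Then, for large $k$, the first summand is supported on at least three points, all lying outside any prescribed finite set. The second summand can cancel at most two of them. This is a contradiction.

\emph{Step} 2. By Step 1, $a_2(\ka_n)=qa/t$ and $a_1(\ka_n)\in\{qa,q^2a\}$. In case (B) of Lemma \ref{col}, both would belong to $\{ta,a,\dots,at^{2-n}\}$. The first inclusion gives $q=t^j$ with $j\le2$, so $q=t^2$ by \eqref{range}. Then the second inclusion fails.

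So case (A) holds for every $m$, and $a_n(m,\nu)$ has the regular value. The multiset $X$ is also the regular one, which rules out a transposition at $((m+1)^n,\nu)$. Thus $n$ rows are regular over $\nu$. This completes the proof of Proposition \ref{regular} and of Theorem \ref{thmB}.

\section{The limits $q\to0$ and $t\to0$}\label{s5}

Let $R=\C[[s]]$, where $s$ is the spin parameter. We need only the zeros of a few spin functions. Up to invertible factors, the univariate spin Hall--Littlewood function with index $(k)$, $k\ge1$, is $(x-s)^k$, or $x(x-s)^{k-1}$ in the stable version \cite{B}, \cite{BW}. The spin $q$-Whittaker polynomial with index $(k^N)$ in $N$ variables is proportional to $\prod_{i\le N}\prod_{j=0}^{k-1}(x_i+sq^j)$, by the branching formula in \cite[\S1.1]{BW}.

\begin{corollary}\label{corC}
Consider a sequence of Cauchy pairs over $\C[[s]]$ whose parameters $(q,t)$ satisfy \eqref{range}, and suppose that the functions $F_\la$ converge coefficientwise.

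{\rm(i)} If $q\to0$, the limits are not the spin Hall--Littlewood functions, even up to invertible factors.

{\rm(ii)} If $t\to0$ and $q$ has a finite nonzero limit, the limits are not the spin $q$-Whittaker polynomials, even up to invertible factors.
\end{corollary}

\begin{proof}
Put $a:=a_1((2))$, $a':=a_1((3))$ and $b:=a_2((2,2))$. The exchanges do not affect these elements, so Theorem \ref{thmB} gives
$$
(a'-qa)(qa'-a)=0,\qquad(b-ta)(tb-a)=0.
$$
The elements $a$, $a'$, $b$ are the zeros of $F_{(3)}/F_{(2)}$ and $F_{(4)}/F_{(3)}$ in one variable, and of $F_{(3,3)}/F_{(2,2)}$ in two variables. By Weierstrass preparation, each of their Taylor coefficients in $s$ is a polynomial in finitely many coefficients of these functions. So they converge together with the $F_\la$.

In case (i) the limit must satisfy $aa'=0$, whereas $a=a'=s$ for the spin Hall--Littlewood functions. In case (ii) it must satisfy $ab=0$, whereas $a=b=-sq^2$ for the spin $q$-Whittaker polynomials.
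\end{proof}

A common generalization of the Macdonald polynomials and the spin Hall--Littlewood functions was constructed by Garbali, de Gier and Wheeler \cite{GGW}. Corollary \ref{corC} shows that no such generalization can have all the properties listed in Definition \ref{def}.

\begin{thebibliography}{GGW}

\bibitem[B]{B} A. Borodin, \emph{On a family of symmetric rational functions}, Adv. Math. 306 (2017); arXiv:1410.0976.

\bibitem[BW]{BW} A. Borodin and M. Wheeler, \emph{Spin $q$-Whittaker polynomials}, Adv. Math. 376 (2021); arXiv:1701.06292.

\bibitem[CG]{CG} H. Coskun and R. A. Gustafson, \emph{Well-poised Macdonald functions $W_\la$ and Jackson coefficients $\om_\la$ on $BC_n$}, Contemp. Math. 417 (2006); arXiv:math/0412153.

\bibitem[GGW]{GGW} A. Garbali, J. de Gier and M. Wheeler, \emph{A new generalisation of Macdonald polynomials}, Comm. Math. Phys. 352 (2017).

\bibitem[K]{K} S. Korotkikh, \emph{Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials}, arXiv:2204.06166.

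\bibitem[M]{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mol]{Mol} A. I. Molev, \emph{Comultiplication rules for the double Schur functions and Cauchy identities}, Electron. J. Combin. 16 (2009).

\bibitem[Ok1]{Ok1} A. Okounkov, \emph{(Shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula}, Compositio Math. 112 (1998); arXiv:q-alg/9605013.

\bibitem[Ok2]{Ok2} A. Okounkov, \emph{On Newton interpolation of symmetric functions: a characterization of interpolation Macdonald polynomials}, Adv. Appl. Math. 20 (1998); arXiv:q-alg/9712052.

\bibitem[Ols]{Ols} G. Olshanski, \emph{Interpolation Macdonald polynomials and Cauchy-type identities}, J. Combin. Theory Ser. A 162 (2019); arXiv:1712.08018.

\bibitem[R1]{R1} E. M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups 10 (2005); arXiv:math/0112035.

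\bibitem[R2]{R2} E. M. Rains, \emph{$BC_n$-symmetric abelian functions}, Duke Math. J. 135 (2006).

\bibitem[R3]{R3} E. M. Rains, \emph{Elliptic Littlewood identities}, J. Combin. Theory Ser. A 119 (2012); arXiv:0806.0871.

\bibitem[R4]{R4} E. M. Rains, \emph{Multivariate quadratic transformations and the interpolation kernel}, SIGMA 14 (2018), 019; arXiv:1408.0305.

\end{thebibliography}

\end{document}
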